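\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dv}{\operatorname{div}_{\fm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Grad}{\bm{\nabla}}
\newcommand{\Lap}{\bm{\Delta}}
\newcommand{\rev}[1]{\overleftarrow{#1}}

\title{A short proof of the sharp Sobolev inequality\\ on non-reversible Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

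\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ohta's sharp Sobolev inequality on possibly non-reversible
Finsler manifolds with $\Ric_N \ge K>0$, and enlarge the range of exponents from
$1 \le p \le 2(N+1)/N$ to $1 \le p \le 2N/(N-2)$.
The deficit is minimized among functions lying between two positive constants,
and one application of the pointwise Bochner inequality shows that the minimizer is constant.
The Poincar\'e--Lichnerowicz inequality (also for $N<0$) and the logarithmic Sobolev inequality
follow as special cases.
\end{abstract}

\section{Introduction}\label{sc:intro}

The purpose of this article is to simplify the proof of the \emph{Sobolev inequality}
\begin{equation}\label{eq:S0}
\frac{\|f\|_{L^p}^2 -\|f\|_{L^2}^2}{p-2} \le \frac{N-1}{KN} \int_M F^2(\Grad f) \,d\fm
\end{equation}
on a compact $n$-dimensional Finsler manifold $(M,F)$, not necessarily reversible,
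with a probability measure $\fm$ such that $\Ric_N \ge K>0$.
Ohta \cite[Theorem~5.6]{Ofi} established \eqref{eq:S0} for $N \in [n,\infty)$ and
$1 \le p \le 2(N+1)/N$.
A somewhat larger range, still short of the critical exponent $2N/(N-2)$,
is given in \cite[Remark~5.7]{Ofi}.
See \cite{Onlga} for a survey, and \cite{Kr} for recent non-compact counterparts under $\Ric_N \ge 0$.

In the Riemannian case \eqref{eq:S0} is due to Ilias \cite{Il} and Bidaut-V\'eron--V\'eron \cite{BV},
and reversible Finsler manifolds are covered by the localization argument of
Cavalletti--Mondino \cite{CM}.
The method of \cite{BV}, which builds on \cite{GS}, is to show by the Bochner formula that
positive solutions to the Euler--Lagrange equation are constant.
Much of the work then lies in producing a bounded, strictly positive solution.
To this end the proof in \cite{Ofi} derives from the nonlinear heat flow an entropy-energy inequality,
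then a Nash inequality, then a non-sharp Sobolev inequality,
and finally appeals to the approximation procedure in \cite[Theorem~6.8.3]{BGL}.
The shortest Riemannian proof we know, and the closest to ours,
is that of Dupaigne--Gentil--Zugmeyer \cite{DGZ}.
There the solution comes from the compact Sobolev embedding,
the regularity theory of subcritical equations and the strong maximum principle,
and the sharp constant is reached as $p$ tends to the critical exponent.

We instead impose boundedness and positivity from the start,
by minimizing the deficit in \eqref{eq:S0} under the constraint $\ve \le f \le \ve^{-1}$.
A minimizer then exists for every $p$, and a truncation shows that its Laplacian is bounded.
The Euler--Lagrange equation may fail where $f$ touches the two obstacles.
This does no harm, because $Df=0$ at such points, while the Finsler Bochner inequality
is in any case a statement on $\{Df \neq 0\}$.
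Thus we need no heat flow, no preliminary Sobolev inequality and no maximum principle,
and the cases $p<2$, $p>2$ and $p=2N/(N-2)$ are treated at once.
This use of obstacles is the new point.
The calculation that follows is a condensed form of the one in \cite{BV,BGL,Ofi}
(see Remark~\ref{rm:range}).

The article is organized as follows.
Section~\ref{sc:prel} fixes the notation and states the two results we rely on,
the pointwise Bochner inequality and interior elliptic regularity.
In Section~\ref{sc:Sobo} we prove \eqref{eq:S0} for all $p$ between $1$ and $2N/(N-2)$,
where $N \in (-\infty,0) \cup [n,\infty]$.
In Section~\ref{sc:cor} we read off the other two main inequalities of \cite{Ofi}.
Section~\ref{sc:prob} lists further problems.

\section{Preliminaries for Finsler geometry}\label{sc:prel}

In what follows $M$ is a compact, connected $\cC^{\infty}$-manifold without boundary,
of dimension $n \ge 2$, and $\fm$ is a positive $\cC^{\infty}$-measure with $\fm(M)=1$.
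This is also the setting of the inequalities in \cite{Ofi}.
(For $N \in [n,\infty)$, compactness follows from completeness and $\Ric_N \ge K>0$
by the Bonnet--Myers theorem in \cite{Oint}.)
The symbols $|\cdot|$, $\Hess$, $H^1(M)$ and $H^2(M)$ refer to a fixed auxiliary Riemannian metric.

\subsection{Finsler manifolds and weighted Ricci curvature}

A \emph{Finsler structure} is a function $F:TM \to [0,\infty)$,
smooth off the zero section and positively $1$-homogeneous,
whose fiberwise Hessian $g_{ij}(v):=\frac{1}{2} \del_{v^i}\del_{v^j}[F^2](v)$
defines an inner product $g_v$ for each $v \neq 0$.
We write $(g^{ij})$ for the inverse matrix of $(g_{ij})$, and
$F^*(\alpha):=\sup_{F(v) \le 1} \alpha(v)$ for the dual norm.

Given $v \neq 0$, let $\eta$ be the geodesic with $\dot{\eta}(0)=v$, and write
$\fm=\mathrm{e}^{-\psi(t)} \operatorname{vol}_{g_{\dot{\eta}(t)}}$ at $\eta(t)$.
The \emph{weighted Ricci curvature} of \cite{Oint} is
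\[ \Ric_N(v):=\Ric(v)+\psi''(0)-\frac{\psi'(0)^2}{N-n}, \qquad N \in (-\infty,0) \cup [n,\infty], \]
understood as a limit for $N=n,\infty$.
By $\Ric_N \ge K$ we mean $\Ric_N(v) \ge KF^2(v)$ for all $v \neq 0$.
This bound passes to the \emph{reverse} structure $\rev{F}(v):=F(-v)$,
whose weighted Ricci curvature at $v$ is $\Ric_N(-v)$ (see \cite[\S 2]{OS}).

\subsection{Nonlinear Laplacian}

The \emph{gradient} $\Grad f$ is the unique vector with
$F(\Grad f)=F^*(Df)$ and $Df(\Grad f)=F^*(Df)^2$.
The \emph{Laplacian} $\Lap f:=\dv(\Grad f)$ of $f \in H^1(M)$ is taken in the sense of distributions.
The \emph{energy} $\cE(f):=\frac{1}{2}\int_M F^*(Df)^2 \,d\fm$ is convex and continuous on $H^1(M)$,
is comparable to $\int_M |Df|^2 \,d\fm$, and satisfies
\begin{equation}\label{eq:dE}
\frac{d}{dt}\Big|_{t=0} \cE(f+t\varphi) =\int_M D\varphi(\Grad f) \,d\fm
 =-\int_M \varphi \Lap f \,d\fm, \qquad \varphi \in \cC^{\infty}(M).
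\end{equation}
For $f \in \cC^1(M)$ we put $M_f:=\{ x \in M \,|\, Df(x) \neq 0 \}$.

\begin{theorem}[Elliptic regularity]\label{th:reg}
Let $f \in H^1(M) \cap L^{\infty}(M)$ satisfy $\Lap f \in L^{\infty}(M)$.
\begin{enumerate}[{\rm (i)}]
\item We have $f \in H^2(M) \cap \cC^{1,\alpha}(M)$ for some $\alpha \in (0,1)$.
\item If $\Lap f$ coincides on $M_f$ with a smooth function of $f$, then $f \in \cC^{\infty}(M_f)$.
\end{enumerate}
\end{theorem}

These are classical local facts, unrelated to curvature.
In a chart where $d\fm=\sigma\,dx$, we have $\sigma\Lap f=\sum_i \del_i[a^i(x,Df)]$ with
$a^i(x,\xi)=\frac{\sigma}{2}\del_{\xi_i}[(F^*)^2](x,\xi)$.
The map $a$ is smooth for $\xi \neq 0$ and positively $1$-homogeneous in $\xi$.
Hence, locally in $x$, the matrix $\del_{\xi}a$ is bounded and uniformly positive-definite,
and $|\del_x a| \le C|\xi|$.
Under these conditions (i) is the quadratic growth case of \cite[Theorem~1, Proposition~1]{To}.
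On $M_f$ one can expand the divergence,
and (ii) is the usual Schauder bootstrap (\cite[Theorem~9.19]{GT}).

\subsection{Bochner inequality}

On $M_u$ we use the linear operators
\[ \nabla^{\Grad u}h:=\sum_{i,j=1}^n g^{ij}(\Grad u) \frac{\del h}{\del x^j} \frac{\del}{\del x^i},
 \qquad \Delta\!^{\Grad u}h:=\dv(\nabla^{\Grad u}h). \]
They satisfy $\nabla^{\Grad u}u=\Grad u$ and $Dh_1(\nabla^{\Grad u}h_2)=Dh_2(\nabla^{\Grad u}h_1)$.

\begin{theorem}[Bochner inequality, {\cite[Theorem~3.3]{OS}}]\label{th:Boch}
Let $N \in (-\infty,0) \cup [n,\infty]$.
On any open set where $u$ is smooth and $Du \neq 0$, we have
\[ \Gamma_2(u):=\Delta\!^{\Grad u}\bigg[ \frac{F^2(\Grad u)}{2} \bigg] -D[\Lap u](\Grad u)
 \ge \Ric_N(\Grad u)+\frac{(\Lap u)^2}{N}. \]
\end{theorem}

The statement in \cite{OS} is for $N \ge n$.
Its proof uses $N$ only through the inequality $(a+b)^2/n \ge a^2/N-b^2/(N-n)$,
which is equally true for $N<0$ (see \cite{Oneg}).

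\section{Sobolev inequality}\label{sc:Sobo}

Fix $N \in (-\infty,0) \cup [n,\infty]$ and put $\theta:=1-1/N>0$, where $1/\infty:=0$.
Let $I_N \subset (0,\infty)$ be the closed interval with endpoints $1$ and $2N/(N-2)$,
with the conventions $I_2:=[1,\infty)$ and $I_{\infty}:=[1,2]$.
Equivalently, $I_N$ consists of the numbers
\begin{equation}\label{eq:r}
p=1+\Big( 1+\frac{2}{N} \Big) r, \qquad \text{where} \quad r \ge 0, \quad
 \Big( 1-\frac{2}{N} \Big) r \le 1.
\end{equation}
For $N \in [n,\infty)$ it contains $[1,2(N+1)/N]$, which corresponds to $r \in [0,1]$.

\subsection{Rigidity}

We begin with a rigidity property, in which the equation is required only off the critical set.

\begin{proposition}\label{pr:rigid}
Suppose $\Ric_N \ge K>0$, $p \in I_N$ and $\lambda<K/\theta$.
If a positive function $f \in H^2(M) \cap \cC^1(M)$ is smooth on $M_f$ and satisfies
\begin{equation}\label{eq:EL}
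D[f^{1-p}\Lap f]=-\lambda f^{1-p} Df \qquad \text{on } M_f,
\end{equation}
then $f$ is constant.
\end{proposition}

\begin{proof}
We calculate on $M_f$.
Put $A:=\Lap f$ and $B:=F^2(\Grad f)/f$, so that
\begin{equation}\label{eq:div}
\dv(f^c \Grad f)=f^c(A+cB) \qquad \text{for all } c \in \R.
\end{equation}
Take $r$ as in \eqref{eq:r}, and note that $s:=-2r/N=2\theta r-2r=1-p+r$.
Set
\[ u:=\int_1^f t^{-r} \,dt, \qquad w:=\frac{F^2(\Grad u)}{2}, \qquad \phi:=f^{2\theta r}. \]
As $Du$ is a \emph{positive} multiple of $Df$, we have
$\Grad u=f^{-r}\Grad f$ and $\nabla^{\Grad u}=\nabla^{\Grad f}$.
The vector field
\[ W:=\phi \nabla^{\Grad f}w -w\nabla^{\Grad f}\phi -\phi \,\Lap u \,\Grad u +\theta f^s A \Grad f \]
has divergence
\[ \dv W=\phi\Gamma_2(u) -w\Delta\!^{\Grad f}\phi -\Lap u \,\dv(\phi\Grad u) +\theta\dv(f^s A\Grad f). \]
By \eqref{eq:div},
\begin{align*}
w\Delta\!^{\Grad f}\phi &=\theta f^s \, rB \{ A+(2\theta r-1)B \}, \\
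\Lap u \,\dv(\phi\Grad u) -\phi\frac{(\Lap u)^2}{N} &=\theta f^s (A-rB)(A+rB), \\
\theta\dv(f^s A\Grad f) &=\theta f^s \{ A(A+rB)-\lambda F^2(\Grad f) \},
\end{align*}
where in the last line we wrote $f^s A\Grad f=(f^{1-p}A) \cdot f^r \Grad f$ and used \eqref{eq:EL}.
Now apply Theorem~\ref{th:Boch} to $u$.
The terms in $A^2$ and $AB$ cancel, and by \eqref{eq:r} we are left with
\begin{align}
\dv W &\ge (K-\theta\lambda) f^s F^2(\Grad f)
 +\theta r \Big\{ 1-\Big( 1-\frac{2}{N} \Big) r \Big\} f^s B^2 \nonumber\\
&\ge (K-\theta\lambda) f^s F^2(\Grad f). \label{eq:key}
\end{align}

To integrate \eqref{eq:key} we cut off the critical set, as in the proof of \cite[Theorem~3.6]{OS}.
The quantities $f$, $1/f$, $|Df|$ and $g_{\Grad f}^{-1}$ are bounded on $M_f$.
By homogeneity, with constants $C$ depending on $f$,
\[ |A|+|\Lap u| \le C(1+|\Hess f|), \qquad |Dw| \le C|Df|(1+|\Hess f|), \]
and hence $|W| \le C|Df|(1+|\Hess f|)$.
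Choose a smooth function $\chi:\R \to [0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$,
and put $\chi_{\delta}:=\chi(|Df|/\delta) \in \cC_c^{\infty}(M_f)$ for $\delta>0$.
Then $D\chi_{\delta}$ vanishes outside $\{\delta \le |Df| \le 2\delta\}$,
and $|D\chi_{\delta}| \le C|\Hess f|/\delta$.
Therefore
\begin{align*}
(K-\theta\lambda) \int_M \chi_{\delta} f^s F^2(\Grad f) \,d\fm
&\le -\int_{M_f} D\chi_{\delta}(W) \,d\fm \\
&\le C\int_{\{0<|Df| \le 2\delta\}} (1+|\Hess f|^2) \,d\fm.
\end{align*}
The last integral tends to $0$ as $\delta \downarrow 0$, since $f \in H^2(M)$
and the domains decrease to the empty set.
Thus $\int_M f^s F^2(\Grad f) \,d\fm=0$, and $f$ is constant.
\end{proof}

\begin{remark}\label{rm:range}
For $r \neq 1$ we have $u=(f^{1-r}-1)/(1-r)$.
In the notation of the proof of \cite[Theorem~5.6]{Ofi}, our exponents are $a=1-r$ and $b=2+s$,
the latter being the axis of the quadratic polynomial considered there.
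That proof applies the Bochner inequality to $f^a$,
and non-reversibility then forces $a \ge 0$, which is the source of the restriction on $p$.
Dividing by $a$ removes it, since $f^a/a$ is increasing in $f$ for either sign of $a$.
\end{remark}

\subsection{Sharp Sobolev inequality}

\begin{theorem}[Sobolev inequality]\label{th:Sobo}
Suppose $\Ric_N \ge K>0$ with $N \in (-\infty,0) \cup [n,\infty]$.
Then, for all $p \in I_N$ and $f \in H^1(M)$,
\[ \frac{\|f\|_{L^p}^2 -\|f\|_{L^2}^2}{p-2} \le \frac{N-1}{KN} \int_M F^2(\Grad f) \,d\fm. \]
\end{theorem}

For $N=\infty$ the constant is $1/K$.
For $p=2$ (which belongs to $I_N$ only if $N \ge n$) the LHS stands for its limit as $p \uparrow 2$,
namely $\frac{1}{2}\int_M f^2 \log(f^2/\|f\|_{L^2}^2) \,d\fm$.

\begin{proof}
We may assume $p \neq 2$.
Fix $\lambda \in (0,K/\theta)$.
It suffices to show $\lambda\cH \le \cE$ on $H^1(M)$, where
\[ \cH(f):=\frac{\|f\|_{L^p}^2 -\|f\|_{L^2}^2}{2(p-2)}. \]

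\emph{Step 1: Minimization between two obstacles.}
For $\ve \in (0,1)$, let
\[ \cK_{\ve}:=\{ f \in H^1(M) \,|\, \ve \le f \le \ve^{-1} \}, \qquad
 T_{\ve}h:=\min\{ \max\{h,\ve\},\ve^{-1} \}. \]
For $h \in H^1(M)$ we have $T_{\ve}h \in \cK_{\ve}$ and $\cE(T_{\ve}h) \le \cE(h)$,
because almost everywhere $D[T_{\ve}h]$ is either $Dh$ or $0$.
On the convex set $\cK_{\ve}$, the first variation of $\cH$ at $f$ is given by the function
\[ G_f:=\frac{\|f\|_{L^p}^{2-p} f^{p-1}-f}{p-2}, \]
and $|G_f| \le L$ for a constant $L=L(\ve,p)$.
Hence
\begin{equation}\label{eq:Lip}
|\cH(f)-\cH(h)| \le L\|f-h\|_{L^1} \qquad \text{for } f,h \in \cK_{\ve}.
\end{equation}
In particular $\cH$ is bounded on $\cK_{\ve}$,
so a minimizing sequence for $\cE-\lambda\cH$ in $\cK_{\ve}$ is bounded in $H^1(M)$.
By Rellich's theorem, a subsequence converges weakly in $H^1(M)$ and strongly in $L^2(M)$
to some $f \in \cK_{\ve}$.
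This $f$ is a minimizer, by \eqref{eq:Lip} and the weak lower semi-continuity of $\cE$.

\emph{Step 2: The minimizer is constant.}
Given $\varphi \in \cC^{\infty}(M)$ and $t \in \R$, we compare $f$ with $f_t:=T_{\ve}(f+t\varphi)$.
Since $|f_t-f| \le |t\varphi|$,
\[ \cE(f+t\varphi)-\cE(f) \ge \cE(f_t)-\cE(f) \ge \lambda\{ \cH(f_t)-\cH(f) \}
 \ge -\lambda L|t| \,\|\varphi\|_{L^1}. \]
Dividing by $|t|$ and letting $t \to 0$ from both sides, we obtain from \eqref{eq:dE} that
\[ \bigg| \int_M D\varphi(\Grad f) \,d\fm \bigg| \le \lambda L\|\varphi\|_{L^1}. \]
This means $\Lap f \in L^{\infty}(M)$
(bounds of this kind are classical for obstacle problems, see \cite{LS}).
Thus $f \in H^2(M) \cap \cC^1(M)$ by Theorem~\ref{th:reg}(i).

A point where $f$ equals $\ve$ or $\ve^{-1}$ is an extremum of $f$,
so $\ve<f<\ve^{-1}$ on $M_f$.
For $\varphi \in \cC_c^{\infty}(M_f)$ and small $|t|$ we therefore have $f+t\varphi \in \cK_{\ve}$,
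and the minimality yields $-\Lap f=\lambda G_f$ on $M_f$, that is,
\[ f^{1-p}\Lap f=\frac{\lambda}{p-2} \big( f^{2-p}-\|f\|_{L^p}^{2-p} \big). \]
By Theorem~\ref{th:reg}(ii) $f$ is smooth on $M_f$, and differentiating this equation gives \eqref{eq:EL}.
Proposition~\ref{pr:rigid} shows that $f$ is constant.
Hence the minimum of $\cE-\lambda\cH$ on $\cK_{\ve}$ is $0$.

\emph{Step 3: Removing the obstacles.}
For nonnegative $h \in H^1(M)$, we now have
\[ \lambda\cH(T_{\ve}h) \le \cE(T_{\ve}h) \le \cE(h). \]
As $\ve \downarrow 0$, $\|T_{\ve}h\|_{L^q} \to \|h\|_{L^q}$ for every $q>0$,
by monotone convergence on $\{h \ge 1\}$ and bounded convergence on $\{h<1\}$.
Thus $h \in L^p(M)$ and $\lambda\cH(h) \le \cE(h)$.

For general $h$, we apply this to $h_+:=\max\{h,0\}$ with $F$
and to $h_-:=\max\{-h,0\}$ with $\rev{F}$, as in \cite{Oint,Ofi}.
The function $t \mapsto t^{2/p}$ is subadditive for $p>2$ and superadditive for $p<2$.
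In both cases we get
\[ \lambda\cH(h) \le \lambda\cH(h_+)+\lambda\cH(h_-) \le \cE(h_+)+\cE(-h_-)=\cE(h). \qedhere \]
\end{proof}

\begin{remark}
(a) On the round unit sphere, with $N=n$ and $K=n-1$, the constant is optimal for each $p$
(take $f=1+t\varphi$ with a first eigenfunction $\varphi$ and let $t \to 0$).
For $N=n \ge 3$ the upper bound on $p$ is optimal as well,
since $H^1(M) \not\subset L^p(M)$ for $p>2n/(n-2)$.

(b) For $N<-2$, Gentil--Zugmeyer \cite[Theorem~4.4]{GZ} proved the inequality on weighted
Riemannian manifolds for $1 \le p \le (2N^2+1)/(N-1)^2$, a proper subinterval of $I_N$.
\end{remark}

\section{Poincar\'e--Lichnerowicz and logarithmic Sobolev inequalities}\label{sc:cor}

The exponents $p=1$ and $p=2$ give Theorems~3.2 and 4.2 of \cite{Ofi}, respectively.
Neither was used above.

\begin{corollary}[Poincar\'e--Lichnerowicz inequality]
If $\Ric_N \ge K>0$ with $N \in (-\infty,0) \cup [n,\infty]$, then every $f \in H^1(M)$ satisfies
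\[ \int_M f^2 \,d\fm -\bigg( \int_M f \,d\fm \bigg)^2 \le \frac{N-1}{KN} \int_M F^2(\Grad f) \,d\fm. \]
\end{corollary}

\begin{proof}
For $f \ge 0$ this is Theorem~\ref{th:Sobo} with $p=1$.
Adding a constant to $f$ changes neither side, so the inequality holds whenever $f$ is bounded below.
In general, apply it to $\max\{f,-k\}$ and let $k \to \infty$.
\end{proof}

\begin{corollary}[Logarithmic Sobolev inequality]
If $\Ric_N \ge K>0$ with $N \in [n,\infty]$, then every nonnegative $f \in H^1(M)$
with $\int_M f \,d\fm=1$ satisfies
\[ \int_{\{f>0\}} f\log f \,d\fm \le \frac{N-1}{2KN} \int_{\{f>0\}} \frac{F^2(\Grad f)}{f} \,d\fm. \]
\end{corollary}

\begin{proof}
Theorem~\ref{th:Sobo} with $p=2$, applied to $\sqrt{f+\delta}$ for $\delta>0$, reads
\[ \int_M (f+\delta) \log\frac{f+\delta}{1+\delta} \,d\fm
 \le \frac{N-1}{2KN} \int_M \frac{F^2(\Grad f)}{f+\delta} \,d\fm. \]
Since $Df=0$ almost everywhere on $\{f=0\}$, the claim follows as $\delta \downarrow 0$.
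\end{proof}

\section{Further problems}\label{sc:prob}

\begin{enumerate}[(A)]
\item
We have not studied the case of equality.
When $\lambda=K/\theta$, the proof of Proposition~\ref{pr:rigid} forces equality in the
Bochner inequality for $u$ on $M_f$.
It would be interesting to describe the non-reversible spaces
that carry nonconstant extremal functions at the critical exponent.

\item
For $N<0$, a complete space with $\Ric_N \ge K>0$ need not be compact.
Compactness entered both the minimization and the cut-off argument,
and one may ask whether Theorem~\ref{th:Sobo} holds on all of $I_N$ assuming only completeness and $\fm(M)=1$.
\end{enumerate}

\end{document}
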